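\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\title{On the rational geography of slice-torus invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An interval with rational endpoints is the set of values of all slice-torus invariants on some knot if and only if it contains an integer. More generally, a rational polytope is the set of joint values on some tuple of knots if and only if it contains a lattice point. This settles the rational case of a geography question of Feller, Lewark and Lobb.
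\end{abstract}
\maketitle

\section{Introduction}
One can learn about an infinite-dimensional convex set from its finite-dimensional projections. The convex set studied here consists of homomorphisms on the smooth knot concordance group $\cC$. They were singled out by Livingston \cite{Liv} and named by Lewark \cite{Lew}.

\begin{definition}
A homomorphism $\phi\colon\cC\to\R$ is a \emph{slice-torus invariant} if $\phi(K)\le g_4(K)$ for all knots $K$, with equality for positive torus knots. We write $V$ for the convex set of all slice-torus invariants, and
\[
V(K_1,\dots,K_n)=\{(\phi(K_1),\dots,\phi(K_n))\mid\phi\in V\}\subset\R^n .
\]
\end{definition}

Feller, Lewark and Lobb \cite{FLL} proved that $V(K)=[-\ell(-K),\ell(K)]$, where
\[
\ell(K)=\lim_{p\to\infty}\bigl(\widehat{g_4}(T_{p,p+1}\#K)-\widehat{g_4}(T_{p,p+1})\bigr)
\]
and $\widehat{g_4}$ is the stable slice genus. They realized every interval with integer endpoints as some $V(K)$. They asked which other intervals occur, and in particular whether $\ell$ is always an integer. Individual slice-torus invariants do take fractional values: the normalized $\mathfrak{sl}_3$ invariant of $10_{125}$ is $1/2$ \cite{Lew}. But that value lies in the interior of $V(10_{125})=[0,1]$.

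Half the Rasmussen invariant \cite{Ras} is an integer-valued member of $V$, so $V(K_1,\dots,K_n)$ always contains a lattice point. Our main result says that for rational polytopes there is no other restriction.

\begin{theorem}\label{thm:main}
Let $\Pi\subset\R^n$ be the convex hull of finitely many points of $\Q^n$. There are knots $K_1,\dots,K_n$ with $V(K_1,\dots,K_n)=\Pi$ if and only if $\Pi\cap\Z^n\neq\varnothing$. In that case the knots may be chosen topologically slice.
\end{theorem}

\begin{corollary}\label{cor:intervals}
Let $a\le b$ be rational numbers. There is a knot $K$ with $-\ell(-K)=a$ and $\ell(K)=b$ if and only if $[a,b]$ contains an integer.\qed
\end{corollary}

\begin{example}
For every $q\ge2$ there is a knot $K$ with $V(K)=[0,1/q]$. So the intervals $V(K)$ can be arbitrarily short without being points. All integer-valued slice-torus invariants vanish on $K$. So do the normalized $\mathfrak{sl}_N$ invariants with $N\le q$, which take values in $\frac1{N-1}\Z$. Nevertheless $K$ is not squeezed in the sense of \cite{Sqz}. Moreover, $\widehat{g_4}(T_{p,p+1}\#K)$ fails to be an integer for all large $p$, so each of the three integrality questions in \cite[Section~2]{FLL} has a negative answer.
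\end{example}

\begin{remark}
Here is how the interval $[0,1/q]$ arises. If knots $K_0,\dots,K_q$ differ by twisting one band, then the $q$ numbers $\phi(K_k)-\phi(K_{k-1})$ are non-negative and have sum at most $1$. We build a knot $Y$ such that $\phi(Y)$ lies between $0$ and the least of these numbers for every $\phi\in V$. For a family of invariants $\phi_t$ coming from Khovanov homology, $\phi_t(Y)$ equals the least of them. The same construction lets us choose the $K_k$ so that, for one value of $t$, all $q$ numbers are $1/q$. The only computer calculation used is the published existence of a knot whose Rasmussen invariants over $\Q$ and $\F_2$ differ.
\end{remark}

By Corollary~\ref{cor:intervals}, the intervals $V(K)$ are dense among the compact intervals that contain an integer. Being countable in number, they do not exhaust them. We do not settle what remains of the geography question.

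\begin{question}
Is there a knot $K$ for which $\ell(K)$ is irrational?
\end{question}

\section{Invariants from valuations}
Links and cobordisms are smooth and oriented. A \emph{positive twist} is a full twist of two antiparallel strands made of two positive crossings. A \emph{twist family} $(K_k)_{k\in\Z}$ is obtained from a knot $K_0$ by inserting $k$ positive twists at a fixed place. We start with some standard facts.

\begin{lemma}\label{lem:standard}
Let $\phi\in V$.
\begin{enumerate}[label=(\roman*)]
\item If there is a connected cobordism of genus $g$ between knots $K$ and $K'$, then $|\phi(K)-\phi(K')|\le g$.
\item In a twist family, $0\le\phi(K_l)-\phi(K_k)\le1$ whenever $k\le l$.
\item If a knot $K$ is the closure of a braid with $a$ strands and writhe $w$, then $2\phi(K)\ge1+w-a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate. For (iii), and for the fact that changing a negative crossing to a positive one cannot decrease $\phi$, see \cite{Liv,Lew}. This fact gives the lower bound in (ii). The upper bound follows from (i) by cutting the twisted band and gluing it back; compare \cite{LN,LZ}.
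\end{proof}

Let $C(L)$ be the reduced Khovanov complex of a based link $L$ for the Frobenius algebra $A=\Z[h][x]/(x^2-hx)$, where $h$ has quantum degree $-2$. It is a bounded complex of finitely generated free graded $\Z[h]$-modules. A diagram with $\nu$ negative crossings gives a complex in cohomological degrees $\ge-\nu$. We use the following properties for knots; see \cite{BN,Ras,SS}.
\begin{enumerate}[label=(K\arabic*)]
\item The unknot has complex $\Z[h]$, and $C(K\#K')\simeq C(K)\otimes C(K')$.
\item After inverting $h$, the cohomology of $C(K)$ is free of rank one over $\Z[h^{\pm1}]$ and lies in cohomological degree $0$. It has a generator $u_K$ of quantum degree $0$, unique up to sign. A connected cobordism of genus $g$ from $K$ to $K'$ induces a map $C(K)\to C(K')$ with $u_K\mapsto\pm h^gu_{K'}$.
\item For a field $\F$, the module $H^0(K;\F[h])$ modulo torsion is generated in quantum degree $s^{\F}(K)$, the Rasmussen invariant over $\F$.
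\end{enumerate}

For real $t\ge0$ let $v_t$ be the valuation on $\Q(h)$ given by
\[
v_t\Bigl(\sum a_jh^j\Bigr)=\min_{a_j\ne0}\,(t\ord_2a_j+j),
\]
and let $R_t\supset\Z[h]$ be its valuation ring. Matrices over a valuation ring have a Smith normal form. Hence $C(K)\otimes R_t$ is the direct sum of one copy of $R_t$ and of two-term complexes that become acyclic over $\Q(h)$. So there is a real number $\phi_t(K)$ such that the image of $H^0(K;R_t)$ in $H^0(K;\Q(h))$ is
\begin{equation}\label{eq:def}\tag{$*$}
\{\lambda u_K\mid v_t(\lambda)\ge-\phi_t(K)\}.
\end{equation}
This is the divisibility invariant of Sano and Sato \cite{SS}, with a valuation in place of a prime element. Kronheimer and Mrowka use valuations in a similar way in instanton homology \cite{KM}.

\begin{lemma}\label{lem:phit}
Each $\phi_t$ is a slice-torus invariant. There is a knot $K_*$ such that $\phi_t(K_*)$ takes every value in $[0,1]$ as $t$ varies.
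\end{lemma}
\begin{proof}
Additivity follows from (K1) and the splitting above. By (K2), a cobordism of genus $g$ gives $\phi_t(K')\ge\phi_t(K)-g$. Thus $\phi_t$ is a concordance homomorphism bounded by $g_4$. Let $K$ be a positive torus knot of genus $g$, with a positive diagram. Then $C^{-1}(K)=0$, so $u_K$ is an element of $C^0(K)[h^{-1}]$. Since $s^\Q(K)=2g$, the element $h^{-g}u_K$ also lies in $C^0(K)\otimes\Q$, and hence in $C^0(K)$. Therefore $\phi_t(K)\ge g$, and $\phi_t\in V$.

Now let $K$ be any knot. Let $\epsilon\colon C^0(K)\to\Z[h]$ be induced by a cobordism of genus $g$ to the unknot, and let $\rho$ be the rank of the differential $d^0$. The least value of $v_t\circ\epsilon$ on cocycles over $R_t$ is $g-\phi_t(K)$. Putting $d^0$ in Smith normal form shows that
\[
g-\phi_t(K)=\min v_t\bigl((\rho+1)\text{-minors of }\tbinom{d^0}{\epsilon}\bigr)-\min v_t\bigl(\rho\text{-minors of }d^0\bigr).
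\]
By homogeneity each minor is a monomial $ah^j$, so $\phi_t(K)$ is continuous in $t$. By (K3), the same formula with the $h$-adic valuation on $\F[h]$ computes $g-s^\F(K)/2$. Thus $\phi_0=s^\Q/2$. By (K2), the ranks of both matrices are unchanged modulo $2$, so both sets of minors contain one with $a$ odd. For large $t$ the minima are attained at such minors, and $\phi_t(K)=s^{\F_2}(K)/2$.

There are knots with $s^\Q\ne s^{\F_2}$, for instance $14n19265$ \cite[Remark~6.1]{LS14}; see also \cite{LZ}. Adding trefoils to such a knot, we may assume that the smaller of the integers $s^\Q/2$ and $s^{\F_2}/2$ is $0$. The intermediate value theorem finishes the proof.
\end{proof}

\section{Braided bands}
A \emph{band} on a link $L$ is a rectangle meeting $L$ in two opposite sides, its \emph{feet}, compatibly with the orientation. For a set $X$ of disjoint bands, $L[X]$ is the link obtained by attaching them.

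\begin{definition}
A \emph{configuration} consists of a link $L$, an arc $\alpha\subset L$, and a set $B=B_0\sqcup B_1\sqcup\dots\sqcup B_m$ of disjoint bands on $L$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $L$ is isotopic to a link with a diagram without negative crossings.
\item $L[B]$ and the links $W_k=L[B_k]$, $1\le k\le m$, are knots.
\item The bands of $B_0$ have no foot on $\alpha$, and all other bands have exactly one. Along $\alpha$ the feet of $B_1$ come first, then those of $B_2$, and so on.
\end{enumerate}
\end{definition}

Choose a diagram in which $\alpha$ is the bottom edge of a rectangle that contains only the bands of $B\setminus B_0$, running straight upwards. Let $\beta$ be a pure braid on that many strands, and let $n\ge0$. Tie the bands in the rectangle into $\beta$, with the blackboard framing, and insert $n$ positive twists in each band of $B_0$. This turns $L[B]$ into a knot $Z(\beta,n)$.

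\begin{proposition}\label{prop:min}
Given a configuration, put $g_k=(|B|-|B_k|)/2$. There is a positive pure braid $\beta$ such that, for all sufficiently large $n$, the knot $Z=Z(\beta,n)$ satisfies
\[
\phi(Z)\le\min_{1\le k\le m}\bigl(\phi(W_k)+g_k\bigr)\qquad\text{for all }\phi\in V,
\]
with equality for every $\phi=\phi_t$. One braid $\beta$ can be used for any finite collection of configurations with the same numbers $|B_1|,\dots,|B_m|$.
\end{proposition}

The proof takes place in Bar-Natan's category of dotted cobordisms \cite{BN}. Mark a small square, a \emph{box}, on each band. For $B\setminus B_0$ the boxes lie at the top of the rectangle, above $\beta$. For $B_0$ they lie next to the $n$ twists. The base point is outside the rectangle and the boxes.

Let $I$ be the tangle in a box, consisting of the two sides of the band, and let $E$ be the tangle in which the band is cut. Let $S\colon I\to E$ be the saddle, and let $x,y$ be the dots on the two arcs of $E$. Consider the complexes
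\[
P=\bigl(E\xrightarrow{x-y}E\xrightarrow{x+y-h}E\xrightarrow{x-y}\cdots\bigr),\qquad
J=\bigl(I\xrightarrow{S}E\xrightarrow{x-y}E\xrightarrow{x+y-h}\cdots\bigr),
\]
both starting in degree $0$. Thus $S\colon I\to P$ is a chain map with homotopy fibre $J$. These are the two-strand projectors of Rozansky \cite{Roz} and of Cooper and Krushkal \cite{CK}.

The composite of $J$ with $E$ is contractible. Indeed, it is given by the sequence $A\to A\otimes A\to A\otimes A\to\cdots$, which is split exact over $A$ because $y^2-hy=(y-x)(y+x-h)$. Every resolution of $n$ positive twists contains an $E$, except for one copy of $I$ in degree $2n$. Consequently,
\begin{equation}\label{eq:shift}\tag{$\dagger$}
\text{$J$ composed with $n$ positive twists}\ \simeq\ \text{$J$ shifted up by $2n$ degrees.}
\end{equation}

Fix $t$ and take coefficients in $R=R_t$. For $X\subset B$, let $C_X$ be the complex obtained from the diagram of $Z$ by putting $I$ in the boxes of $X$ and $P$ in all other boxes. So $C_B=C(Z)$. The saddles give maps $C_X\to C_{X'}$ for $X'\subset X$. Projecting each $P$ to its first term gives maps
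\[
\pi_X\colon C_X\to C(L[X]),
\]
where the bands now carry the braid and the twists. The maps $\pi_X$ commute with the saddle maps.

\begin{lemma}\label{lem:lift}
The map $\pi_\varnothing$ is injective on $H^0$. If $L[X]$ is a knot, then $\pi_X$ is surjective on $H^0$.
\end{lemma}
\begin{proof}
The kernel of $\pi_\varnothing$ is filtered by copies of $C(L)$ shifted up by at least one degree. Since $C(L)$ has no cohomology in negative degrees, the kernel has $H^0=0$.

For the second claim we slide a dot along the knot, following Hedden--Ni \cite{HN} and Lipshitz--Sarkar \cite{LS22}. It suffices to treat the boxes one at a time. Let $(C',d)$ be the complex in which one $P$ has been replaced by $E$. The complex with $P$ is $\bigoplus_{j\ge0}\theta^jC'$ with differential $d+\theta a$. Here $\theta$ is a formal variable of degree $1$ that anticommutes with operators of odd degree, and $a$ acts on $\theta^jC'$ by $x-y$ for even $j$ and by $x+y-h$ for odd $j$.

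Move the point carrying $x$ along the knot past one crossing, and let $x'$ be $h$ minus the dot at the new point. The reverse saddle at this crossing, with suitable signs, is an operator $\eta$ of degree $-1$ that commutes with all dots and satisfies
\[
d\eta+\eta d=x'-x,\qquad(x+x'-h)\eta=0,\qquad\eta^2=0.
\]
The first identity is neck cutting. The second holds because both dots lie on the same saddle surface. Define $a'$ like $a$, with $x'$ in place of $x$. Then
\[
(d+\theta a')(1+\theta\eta)-(1+\theta\eta)(d+\theta a)
=\theta(x'-x-d\eta-\eta d)+\theta^2(x+x'-h)\eta=0 .
\]
So $1+\theta\eta$ is an isomorphism of complexes that commutes with the projection to $C'$. At the next crossing the same identities take us from $x'$ back to an ordinary dot.

Continue until the point reaches the other arc of $E$. The region between the two arcs of $E$ lies on the same side of both, and the checkerboard colour on a given side changes at each crossing. So we have passed an even number of crossings, and $x$ has been replaced by $y$. Now $a$ vanishes on $\theta^0C'$, and the projection to $C'$ splits.
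\end{proof}

Put $X_k=B_1\cup\dots\cup B_k$.

\begin{lemma}\label{lem:glue}
There is a positive pure braid $\beta$, in which no two bands of the same $B_k$ cross, with the following properties for all $t$.
\begin{enumerate}[label=(\roman*)]
\item Let $2\le k\le m$ and $n\ge0$. Two classes in $H^0(C_{X_{k-1}})$ and $H^0(C_{B_k})$ with the same image in $H^0(C_\varnothing)$ have a common lift to $H^0(C_{X_k})$.
\item For all large $n$, independently of $t$, the map $H^0(C_B)\to H^0(C_{X_m})$ is onto.
\end{enumerate}
\end{lemma}
\begin{proof}
Read from $\alpha$ upwards, the braid will be $\beta=\beta_m\cdots\beta_2$, where $\beta_k$ only has crossings between $X_{k-1}$ and $B_k$. Suppose that $\beta_2,\dots,\beta_{k-1}$ have been chosen. Name the bands of $X_{k-1}$ and $B_k$, in their order along $\alpha$,
\[
e_1,\dots,e_r\quad\text{and}\quad f_s,\dots,f_1 .
\]
Let $\gamma_{ij}$ be the positive pure braid in which the bundle $e_i,\dots,e_r$ winds once around the adjacent bundle $f_s,\dots,f_j$, with no crossings inside either bundle. Set $\beta_k=\prod\gamma_{ij}^{M_{ij}}$, with lexicographically larger pairs $(i,j)$ nearer to $\alpha$. We choose the exponents $M_{ij}$ in increasing lexicographic order.

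\medskip\noindent
(i) It suffices that $H^1$ vanishes for the total complex of
\[
C_{X_k}\longrightarrow C_{X_{k-1}}\oplus C_{B_k}\longrightarrow C_\varnothing ,
\]
where $C_{X_k}$ is unshifted. Factor the map that replaces $I$ by $P$ in the boxes of $X_{k-1}$ into $r$ steps, starting with $e_r$ and ending with $e_1$. Do the same for $B_k$, starting with $f_s$. This shows that the total complex is an iterated extension of complexes $D_{ij}$ with
\begin{itemize}
\item $J$ in the boxes of $e_i$ and $f_j$,
\item $I$ in the boxes of $e_1,\dots,e_{i-1}$ and $f_1,\dots,f_{j-1}$,
\item $P$ in all other boxes.
\end{itemize}
Each $D_{ij}$ is filtered by non-negative shifts of the complex $D'_{ij}$ in which every $P$ is replaced by $E$. It is therefore enough to make $D'_{ij}$ acyclic in degrees $\le1$.

In the diagram for $D'_{ij}$, retract the cut bands in the rectangle down to $\alpha$. This removes $\beta_{k+1},\dots,\beta_m$ and every $\gamma_{i'j'}$ with $i'>i$ or $j'>j$. The feet of $e_i$ and $f_j$ are now adjacent on $\alpha$. The remaining braid begins with these two bands winding $M=M_{ij}$ times around each other, and continues with factors whose exponents have already been chosen.

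The $M$ windings are isotopic to $M$ right-handed full twists of all four strands, followed by $M$ left-handed full twists in each of the two bands. The latter are positive twists, since the sides of a band are antiparallel. Slide them up the bands to the two boxes. The inner two of the four strands are joined by a piece of $\alpha$, so they can be pulled out of the four-strand twists. This leaves only $2M$ crossings, all negative, between the outer two strands. All these isotopies take place below the boxes.

The new diagram has at most $2M+\nu$ negative crossings, where $\nu$ depends only on the original diagram and on the earlier exponents. By \eqref{eq:shift}, each of the two copies of $J$ is shifted up by $2M$. So $D'_{ij}$ is homotopy equivalent to a complex in degrees at least
\[
4M-(2M+\nu)=2M-\nu .
\]
Any $M$ with $2M-\nu\ge2$ will do.

\medskip\noindent
(ii) The fibre of $C_B\to C_{X_m}$ is an iterated extension of complexes with $J$ in one box of $B_0$, and $I$ or $P$ in the other boxes. The number of negative crossings does not depend on $n$. By \eqref{eq:shift}, these complexes are acyclic in degrees $\le1$ once $n$ is large.
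\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:min}]
Take $\beta$ and $n$ from Lemma~\ref{lem:glue}. Each exponent only had to be large compared with the earlier ones, so one choice serves finitely many configurations. Cutting the bands of $B\setminus B_k$ gives a connected cobordism of genus $g_k$ from $Z$ to $W_k$. This proves the inequality.

Let $\kappa\colon H^0(Z)\to H^0(L)$ and $\kappa_k\colon H^0(W_k)\to H^0(L)$ be the maps that cut all bands. Over $\Q(h)$, property (K2) gives
\[
w:=\kappa(u_Z)=\pm h^{g_k}\kappa_k(u_{W_k}).
\]
We have $w\ne0$, because cutting the bands and reattaching them is a connected cobordism from $Z$ to itself. Since $L$ has a diagram without negative crossings, $H^0(L;R)$ is torsion-free and embeds in $H^0(L;\Q(h))$. By \eqref{eq:def}, the images over $R$ are
\[
\im\kappa=\{\lambda w\mid v_t(\lambda)\ge-\phi_t(Z)\},\qquad
\im\kappa_k=\{\lambda w\mid v_t(\lambda)\ge-\phi_t(W_k)-g_k\}.
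\]
It remains to show that $\bigcap_k\im\kappa_k\subset\im\kappa$.

Suppose that $z=\kappa_k(z_k)$ for all $k$. By Lemma~\ref{lem:lift}, $z_k$ lifts to a class $\tilde z_k\in H^0(C_{B_k})$. The images of the $\tilde z_k$ in $H^0(C_\varnothing)$ all project to $z$, so they coincide by the same lemma. Applying Lemma~\ref{lem:glue}~(i) for $k=2,\dots,m$, we lift this common image to $H^0(C_{X_m})$. By Lemma~\ref{lem:glue}~(ii) it lifts further to $H^0(C_B)=H^0(Z)$. Hence $z\in\im\kappa$.
\end{proof}

\section{Proof of the main theorem}
We apply Proposition~\ref{prop:min} twice. The first application produces twist families on which we control the $\phi_t$. We write $[i<k]$ for $1$ if $i<k$, and for $0$ otherwise.

\begin{lemma}\label{lem:family}
For any knots $A_0,\dots,A_N$ there is a twist family $(K_k)$ with
\[
\phi_t(K_k)=\min_{0\le i\le N}\bigl(\phi_t(A_i)+[i<k]\bigr)\qquad\text{for all $t$ and all }0\le k\le N.
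\]
\end{lemma}
\begin{proof}
Let $Q_j$ be the boundary of the plumbing of a positive Hopf band and an unknotted annulus with $j$ positive twists. Then $Q_0$ is the unknot and $Q_1=T_{2,3}$. By Lemma~\ref{lem:standard}~(ii), $\phi(Q_{k-i})=[i<k]$ for all $\phi\in V$.

Choose Seifert surfaces of equal genus for the $A_i$. Then each $A_i\#Q_{-i}$ bounds a disc with $r$ bands, the first being the band with $-i$ twists, where $r$ does not depend on $i$. Fix a disc $D$, an arc $\alpha\subset\partial D$ divided into $N+1$ consecutive subarcs $\alpha_0,\dots,\alpha_N$, and small disjoint rectangles $D_1,\dots,D_r$. Position the $i$-th surface so that its disc is $D$, its bands are attached to $\alpha_i$, and its $l$-th band contains $D_l$ as a middle section.

Let $L$ be the unlink $\partial D\cup\partial D_1\cup\dots\cup\partial D_r$. What remains of the $i$-th surface is a set $B_{i+1}$ of $2r$ bands on $L$, each with one foot on $\alpha_i$. After narrowing and perturbing, the bands of all these sets are disjoint. Each component of $L[B_1\cup\dots\cup B_{N+1}]$ meets some $\partial D_l$, so we can add bands $B_0$ away from $\alpha$ to get a knot.

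Now insert $k$ positive twists in $D_1$, for $0\le k\le N$. This gives $N+1$ configurations. In the $k$-th, $L$ is still an unlink and $L[B_{i+1}]=A_i\#Q_{k-i}$. Apply Proposition~\ref{prop:min} to all of them with the same $\beta$ and $n$. The resulting knots belong to one twist family, and satisfy the desired formula up to the constant $(|B|-2r)/2$. Adding negative trefoils removes the constant.
\end{proof}

In the second application we need a lower bound that holds for all slice-torus invariants. This is where the positivity of $\beta$ is used.

\begin{lemma}\label{lem:between}
Let $(K_k)$ be a twist family, let $W_k=K_k\#-K_{k-1}$, and let $q\ge1$. There is a knot $Y$ such that
\[
0\le\phi(Y)\le\min_{1\le k\le q}\phi(W_k)\qquad\text{for all }\phi\in V,
\]
with equality on the right for every $\phi=\phi_t$.
\end{lemma}
\begin{proof}
\emph{A common band presentation.}
Write $K_k$ as the closure of $\sigma^kT$ in an annulus, where $\sigma$ is a positive twist and $T$ is a tangle with two ends on the left and two on the right. Let $T^*$ be the left-right reflection of $T$ with reversed orientation. Consider the closure of
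\[
\sigma^q\,T\,T^*\sigma^{1-q}.
\]
For $1\le k\le q$, attach a flat band to its inner strand, across the hole of the annulus. One foot lies between $T$ and $T^*$, and the other lies $k$ twists before $T$. The result is the connected sum of the closures of $\sigma^kT$ and $T^*\sigma^{1-k}$, which is $W_k$. We divide this band into a part that runs from the first foot to the centre of the hole, and is the same for all $k$, and a \emph{spoke} that runs from the centre to the second foot.

Write $T$ as a product of crossings, $\mu$ cups and $\mu$ caps, and simplify $TT^*$ from the middle outwards. Two facing crossings cancel, a pair $\supset\subset$ is removed by a saddle, and a pair $\subset\supset$ is a split circle. So $TT^*$ is obtained by attaching $\mu$ bands to the union of the trivial tangle and a split unlink $O$ of $\mu$ components. The closure of $\sigma^q\sigma^{1-q}$ bounds a positive Hopf band $F_0$, and all spokes end on its inner boundary component $c$. The components of $O$ bound disjoint discs that miss $F_0$ and the spokes.

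Regard the $k$-th spoke as a finger of $F_0$ along $c$. Then $W_k$ is obtained from a link with $\mu+2$ components by attaching $\mu+1$ bands $b_0,\dots,b_\mu$, which we may take to be disjoint and independent of $k$. Since $W_k$ is a knot, they connect the components in a tree. Slide the bands over one another towards the root $c$ until each has exactly one foot on $c$. These slides take place on the bands and the other components, so they too are independent of $k$.

\medskip\noindent
\emph{The configuration.}
Let $U$ be a thin neighbourhood of the union of $c$ and all the spokes, meeting each $b_i$ only in a short stub at its foot. Call $b_i\setminus U$ the $i$-th \emph{trunk}, and call its last short piece next to $U$ its \emph{tip}. Let $L$ be $\partial F_0\cup O$ with the trunks attached as fingers. It is the split union of a positive Hopf link and an unlink.

Divide an arc $\alpha\subset c$ into $q$ consecutive subarcs. For each $k$, use an isotopy supported in $U$ to retract the $k$-th spoke into $F_0$ and to slide the $\mu+1$ feet along $c$ into the $k$-th subarc. This stretches the stubs into a set $B_k$ of $\mu+1$ bands in $U$. They run from $\alpha$ to the tips, they meet $F_0$ only in their feet, and $L[B_k]=W_k$. After narrowing and perturbing, all these bands are disjoint, with $q$ feet side by side on each tip.

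Every component of $L[B_1\cup\dots\cup B_q]$ meets a tip. Add bands $B_0$ with feet on the tips, missing $F_0$ and the discs bounded by $O$, so that $L[B]$ is a knot. Finally, insert $M$ positive twists in every band of $B\setminus B_0$, and $M$ negative twists in every trunk before its tip. This changes neither $L$ nor the knots $W_k$. We have a configuration in which all $g_k$ are equal to $g=(|B|-\mu-1)/2$.

\medskip\noindent
\emph{A quasipositive surface.}
Let $F$ be the union of $F_0$, the $\mu+1$ tips and the bands of $B$. It is an embedded oriented surface with $\chi(F)=-2g$. We claim that if $M$ and $n$ are large, then $F$ is quasipositive after inserting the $n$ twists in $B_0$ and any positive braid $\beta$ at $\alpha$.

The surface $F$ retracts to a graph with a vertex $p$ next to $\alpha$, a vertex in each tip, a loop at $p$ forming the core of $F_0$, and an edge for each band. Isotope this graph to be Legendrian in the standard contact $\R^3$, with $F$ positively tangent to the contact planes at the vertices. We can arrange that the loop is the unknot with $tb=-1$, and that the edges of $B\setminus B_0$ leave $p$ as parallel strands in the front projection. Indeed, once these parts are in position, the remaining arcs can be approximated by Legendrian arcs relative to their ends.

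The ribbon of this Legendrian graph agrees with $F$ along the loop, and differs from $F$ by full twists along the other edges. Stabilizing an edge adds a positive twist to the ribbon. So for all large $M$ and $n$, the surface $F$ is the ribbon of a Legendrian graph. This stays true when a positive braid is inserted, since such a braid can be drawn without cusps on the parallel strands of the front. Legendrian ribbons are quasipositive by a theorem of Baader and Ishikawa \cite[Theorem~2.2]{BI}, and the claim follows.

\medskip\noindent
\emph{The bounds.}
Fix such an $M$, then take $\beta$ from Proposition~\ref{prop:min}, and then take $n$ large. Let $Z=Z(\beta,n)$, and let $Y$ be the connected sum of $Z$ with $g$ negative trefoils. The proposition gives the upper bound for $\phi(Y)$, with equality for $\phi_t$. We must show that $\phi(Z)\ge g$ for all $\phi\in V$.

Cut each trunk just before its tip. These $\mu+1$ saddles turn $Z$ into the split union of $\partial F$ and $O$. Cap off $O$ by $\mu$ discs. Since $F$ is quasipositive, $\partial F$ is the closure of a braid with $a$ strands and writhe $w$, where $w-a=-\chi(F)=2g$. Append $j$ positive generators so that the closure becomes a knot $K'$. Altogether we have a cobordism from $Z$ to $K'$ with Euler characteristic $-1-j$. It has no births, so it is connected. By Lemma~\ref{lem:standard}~(i) and (iii),
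\[
\phi(Z)\ge\phi(K')-\frac{1+j}2\ge\frac{1+2g+j}2-\frac{1+j}2=g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A lattice point is necessary, because $\phi_0=s^\Q/2$ is integer-valued. Conversely, suppose that $\Pi$ contains one. Adding trefoils to the knots translates their set of values by a lattice vector, so we may assume that $0\in\Pi$. Let $w_1,\dots,w_m$ be the vertices of $\Pi$, and choose $q\ge1$ with $qw_j\in\Z^n$ for all $j$.

By Lemma~\ref{lem:phit}, there are $t_1,\dots,t_m$ with $\phi_{t_j}(K_*)=1/(jq)$. The functions $t\mapsto\phi_t(K)$, for $K$ a knot, form a group containing the integer constants. By Lemma~\ref{lem:family} with $k=0$, this group is closed under minima, and hence under maxima. So there are knots $G_1,\dots,G_m$ with
\[
\phi_t(G_j)=j\max\bigl(0,\ \xi-|jq\xi-1|\bigr),\qquad\text{where }\xi=\phi_t(K_*).
\]
At $t=t_i$ the second entry of the maximum is $(1-q|j-i|)/(iq)$. Thus $\phi_{t_i}(G_j)$ is $1/q$ if $i=j$, and $0$ otherwise.

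Let $A_0$ be the unknot, and set $A_k=A_{k-1}\#G_j$ for $(j-1)q<k\le jq$. Let $(\widetilde K_k)$ be the twist family that Lemma~\ref{lem:family} associates to $A_0,\dots,A_{mq}$. For each $j$ the sequence $\phi_{t_j}(A_k)$ is non-decreasing and lies in $[0,1]$, so $\phi_{t_j}(\widetilde K_k)=\phi_{t_j}(A_k)$. The knots $W_k=\widetilde K_k\#-\widetilde K_{k-1}$ therefore satisfy
\[
\phi_{t_j}(W_k)=1/q\qquad\text{for }(j-1)q<k\le jq .
\]
Apply Lemma~\ref{lem:between} to each of these $m$ ranges of $k$, reindexing the family. We obtain knots $Y_1,\dots,Y_m$ with $\phi_{t_j}(Y_j)=1/q$. By that lemma and Lemma~\ref{lem:standard}~(ii), every $\phi\in V$ satisfies
\begin{equation}\label{eq:simplex}\tag{$\ddagger$}
\phi(Y_j)\ge0,\qquad
\sum_{j=1}^mq\,\phi(Y_j)\le\sum_{k=1}^{mq}\phi(W_k)=\phi(\widetilde K_{mq})-\phi(\widetilde K_0)\le1 .
\end{equation}
In particular, $\phi_{t_j}(Y_i)=0$ for $i\ne j$.

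Write $w_j=(w_{j1},\dots,w_{jn})$, and let $K_i$ represent $\sum_jqw_{ji}Y_j\in\cC$. Then
\[
(\phi(K_1),\dots,\phi(K_n))=\sum_{j=1}^mq\,\phi(Y_j)\,w_j .
\]
By \eqref{eq:simplex}, this point lies in the convex hull of $0,w_1,\dots,w_m$, which is $\Pi$. For $\phi=\phi_{t_j}$ it is the vertex $w_j$. Since $V$ is convex, $V(K_1,\dots,K_n)=\Pi$.

It remains to make the knots topologically slice. By Lemma~\ref{lem:standard}~(iii), every $\phi\in V$ equals the genus on a strongly quasipositive knot. Borodzik and Feller \cite[Theorem~1]{BF} show that each $K_i$ is topologically concordant to a strongly quasipositive knot $K_i'$. The untwisted positive Whitehead double $\Omega$ of $T_{2,3}$ is strongly quasipositive of genus one \cite{Rud} and topologically slice \cite{FQ}. So $K_i\#-K_i'\#\Omega^{\#g(K_i')}$ is topologically slice, and every slice-torus invariant takes the same value on it as on $K_i$.
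\end{proof}

\end{document}
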